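# The classes of the alternating groups in the Grothendieck ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over a field of characteristic 0, the classifying stack of every alternating group $\mathfrak A_n$ has class 1 in the Grothendieck ring of stacks. More precisely, ${\rm GL}_n/\mathfrak A_n$ and ${\rm GL}_n$ have the same class in the Grothendieck ring of varieties, before any localization. We also determine the class of $M^n/\mathfrak A_n$ whenever the class of $M$ is a polynomial in that of the affine line.

## Introduction

Let $k$ be a field of characteristic 0, let $K_0({\rm Var}_k)$ be the Grothendieck ring of $k$-varieties, and let $\mathbf L$ be the class of the affine line. A finite subgroup $G$ of ${\rm GL}_n(k)$ has a class
$$\{BG\}=[{\rm GL}_n/G]\,/\,[{\rm GL}_n]$$
in the Grothendieck ring of stacks, and this class depends only on $G$. The problem of deciding when $\{BG\}=1$ goes back to Ekedahl [E 09b]. It is the counterpart of Noether's problem in the Grothendieck ring. A related question, studied in [EV 10], is whether $[V/G]=\mathbf L^{\dim V}$ for a linear representation $V$ of $G$.

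Ekedahl showed that $\{BG\}\ne1$ for some of the classical counterexamples to Noether's problem, and that $\{B\mathfrak S_n\}=1$ for the symmetric groups. Martino [Ma 16] obtained $\{BG\}=1$ for the finite subgroups of ${\rm GL}_3(\mathbf C)$, which include $\mathfrak A_4$ and $\mathfrak A_5$. To our knowledge, the case of the alternating groups of arbitrary degree has remained open, even over $\mathbf C$.

Noether's problem itself was recently solved for all alternating groups by Scavia, Tschinkel and Zhang [STZ 26]. A birational statement does not determine the class, however. For instance, there are finite étale group schemes $G$ such that $BG$ is stably rational and $\{BG\}\neq 1$ (see [S 20]). In this paper we prove the following (see Theorems 6.1 and 6.2).

**Theorem.** *For all $n\ge 2$ and $r\geq 1$, we have*
$$[{\rm GL}_n/\mathfrak A_n]=[{\rm GL}_n]\qquad\text{and}\qquad[(\mathbf A^r)^n/\mathfrak A_n]=\mathbf L^{rn}$$
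*in $K_0({\rm Var}_k)$. In particular, $\{B\mathfrak A_n\}=1$.*

The proof uses a variety $Z_n$ of quadratic spaces with a self-adjoint operator $X$ and a skew-adjoint operator $Y$ satisfying the Calogero–Moser equation. The determinant of the quadratic space defines a double cover of $Z_n$. We compute the class of this cover in two ways, from the spectrum of $X$ and from the spectrum of $Y$ (§ 4). The first computation involves the sign of the permutation of the eigenvalues. The second does not.

The idea of passing from one spectrum to the other, and of treating the discriminant by means of a Pfaffian, is taken from [STZ 26]. There it is applied at the generic point, to a variant of the Calogero–Moser matrix. Here we need all the loci where eigenvalues collide. They are described by Wilson's decomposition of the Calogero–Moser space [W 98] (§ 3). To add up their contributions, we introduce in § 2 a version with signs of the power structures and Euler products of [GLM 04] and [Bi 23]. Section 5 applies this to configuration spaces, and Section 6 deduces the theorem.

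## § 1. Notation and preliminary facts

**1.1. Grothendieck rings**

Varieties are reduced and quasi-projective over $k$, and need not be irreducible. Since ${\rm char}(k)=0$, a morphism that is bijective on geometric points is a piecewise isomorphism. We call such a morphism *bijective*.

The Grothendieck ring of stacks is obtained from $K_0({\rm Var}_k)$ by inverting $\mathbf L$ and the $\mathbf L^i-1$ for $i\ge1$. The formula for $\{BG\}$ given in the introduction holds in this ring (see [E 09a], [E 09b]).

**1.2. Double covers**

For a variety $M$, set $H^1(M)=H^1_{\text{ét}}(M,\mathbf Z/2\mathbf Z)$. We write $M_\alpha$ for the double cover with class $\alpha$, and $(a)$ for the Kummer class of a unit $a$. Let $E$ be a vector bundle on $M$ with a non-degenerate symmetric bilinear form. The vectors of norm 1 in $\det E$ form a double cover of $M$, whose class we denote by $\delta(E)$.

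Let $f:S\to M$ be finite étale. We write ${\rm cor}:H^1(S)\to H^1(M)$ for the corestriction, and ${\rm sgn}(S/M)\in H^1(M)$ for the sign of the monodromy. If $E$ is a bundle as above on $S$, the geometric fibers of $f_*E$ are orthogonal sums of fibers of $E$, and
$$\delta(f_*E)={\rm cor}\,\delta(E)+{\rm sgn}(S_{\rm odd}/M),\tag{1}$$
where $S_{\rm odd}$ is the part of $S$ on which $E$ has odd rank. Indeed, an element $(g_1,\dots,g_m;\sigma)$ of ${\rm O}_a\wr\mathfrak S_m$ has determinant ${\rm sgn}(\sigma)^a\prod\det g_i$. In particular, if $S'\to S$ is finite étale, then
$${\rm sgn}(S'/M)={\rm cor}\,{\rm sgn}(S'/S)+{\rm sgn}(S_{\rm odd}/M),\tag{2}$$
where $S_{\rm odd}$ is now the part of $S$ over which $S'$ has odd degree.

**1.3. Marked varieties**

Let $B$ be a variety. A *marked $B$-variety* is a triple $(M,\alpha,\epsilon)$, where $M$ is a variety over $B$, where $\alpha\in H^1(M)$, and where $\epsilon:M\to\mathbf Z/2\mathbf Z$ is a locally constant function, called the *parity*.

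Let $R^+(B)$ be the commutative monoid generated by the isomorphism classes of marked $B$-varieties, with the relations $[\emptyset]=0$ and $[M]=[M']+[M\setminus M']$ for $M'$ closed in $M$. The markings of $M'$ and $M\setminus M'$ are obtained by restriction. We multiply marked varieties by taking the fiber product over $B$ and adding the markings. This makes $R^+(B)$ a semiring, and we denote by $R(B)$ the associated ring.

We abbreviate $[M,\alpha,0]$ to $[M,\alpha]$, and we set $\pi=[B,0,1]$. Then $\pi^2=1$ and $R(B)=R_0(B)\oplus R_0(B)\pi$, where $R_0(B)$ is generated by the classes $[M,\alpha]$. For $B={\rm Spec}(k)$ we write $R$ and $R_0$. Elements of $R$ are also regarded as elements of $R(B)$, by pull-back.

Define additive maps $\tau,d:R_0\to K_0({\rm Var}_k)$ by
$$\tau[M,\alpha]=[M_\alpha],\qquad d[M,\alpha]=[M_\alpha]-[M].$$

**1.4. Tate classes**

In $R_0$, set
$$\mathbf L=[\mathbf A^1,0],\qquad\langle c\rangle=[{\rm Spec}(k),(c)]\quad(c\in k^\times),\qquad\eta=[\mathbf G_m,(u)],$$
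where $u$ is the coordinate of $\mathbf G_m$. Changes of variables give $\langle c\rangle\eta=\eta$ and $\eta^2=(\mathbf L-1)\eta$. Let $T_0$ be the subring generated by $\mathbf L$ and the $\langle c\rangle$. Then
$$T=T_0+T_0\eta\qquad\text{and}\qquad T[\pi]=T\oplus T\pi$$
are subrings of $R$.

We have $d(P(\mathbf L))=P(\mathbf L)$ for every integral polynomial $P$. Moreover $d(R_0\eta)=0$, because the double cover of $M\times\mathbf G_m$ with class $\alpha+(u)$ is a $\mathbf G_m$-torsor over $M$.

An element of $K_0({\rm Var}_{\mathbf Q})$ has a number of points over $\mathbf F_p$, which is well defined for almost all primes $p$.

**Lemma 1.1.** *Suppose that $k=\mathbf Q$. Let $x\in T$, and assume that the number of points of $d(x)$ over $\mathbf F_p$ is $0$ for almost all $p$. Then $x\in\mathbf Z[\mathbf L]\eta$.*

**Proof.** Write $x=P(\mathbf L)\eta+\sum_{c\in\Gamma}P_c(\mathbf L)\langle c\rangle$, where $\Gamma$ is a finite subgroup of $\mathbf Q^\times/\mathbf Q^{\times2}$. The hypothesis says that $\sum_cP_c(p)\left(\frac cp\right)=0$ for almost all $p$. Each character $\chi$ of $\Gamma$ is equal to $c\mapsto\left(\frac cp\right)$ for infinitely many $p$. Hence the polynomial $\sum_c\chi(c)P_c$ is zero for every $\chi$, and so all the $P_c$ are zero.

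## § 2. Euler products with signs

Let $\mathcal M=(M_j)_{j\ge1}$ be a sequence of marked $\mathbf A^1$-varieties. For a sequence $(m_j)$ of non-negative integers with $\sum jm_j=n$, consider the open subset of $\prod M_j^{m_j}$ on which the images of all the coordinates in $\mathbf A^1$ are distinct. The group $\prod\mathfrak S_{m_j}$ acts freely on it. Let $P_n(\mathcal M)$ be the disjoint union, over all such $(m_j)$, of the quotients.

Thus a geometric point of $P_n(\mathcal M)$ is a finite subset of $\mathbf A^1$, each element $s$ of which has a *weight* $j$ and a *label* in the fiber of $M_j$ at $s$. The weights add up to $n$.

These finite subsets form a finite étale cover $S\to P_n(\mathcal M)$. The labels define a morphism $S\to\coprod M_j$, hence a marking $(\alpha,\epsilon)$ of $S$. Let $S_{\rm odd}$ be the part of $S$ where $\epsilon=1$. We mark $P_n(\mathcal M)$ with the class
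$${\rm cor}(\alpha)+{\rm sgn}(S_{\rm odd}/P_n(\mathcal M))$$
and with the parity of the degree of $S_{\rm odd}$.

**Proposition 2.1.** *There is a homomorphism of multiplicative groups*
$$\Phi:1+tR(\mathbf A^1)[[t]]\to1+tR[[t]]$$
*with the following properties.*

(i) *$\Phi\big(1+\sum_j[M_j]t^j\big)=\sum_n[P_n(\mathcal M)]t^n$ for every $\mathcal M$.*

(ii) *The class of $\Phi(A)$ modulo $t^{N+1}$ depends only on that of $A$.*

(iii) *If $y=\mathbf L^a\langle c\rangle$ and $j\ge1$, then $\Phi(A(yt^j))=\Phi(A)(yt^j)$.*

**Proof.** Replacing $M_j$ by the disjoint union of a closed subset and its complement only stratifies $P_n(\mathcal M)$. Hence (i) defines $\Phi$ on series with coefficients in $R^+(\mathbf A^1)$, which we call effective. Property (ii) holds for such series.

Let us show that $\Phi$ is multiplicative on effective series. Given $\mathcal M$ and $\mathcal M'$, set $M''_j=\coprod_{a+b=j}M_a\times_{\mathbf A^1}M'_b$, where $M_0=M_0'=\mathbf A^1$ has the trivial marking. Separating the two components of each label gives a bijective morphism
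$$P_n(\mathcal M'')\to\coprod_{a+b=n}P_a(\mathcal M)\times P_b(\mathcal M').$$
The corestrictions add. The cover $S''_{\rm odd}$ is the symmetric difference of $S_{\rm odd}$ and $S'_{\rm odd}$, so the signs and the parities add as well. This proves the multiplicativity.

We now extend $\Phi$ to all series, working modulo $t^{N+1}$. Let $A=1+\sum a_jt^j$ and $A'=1+\sum a'_jt^j$ be effective series with the same image over $R(\mathbf A^1)$. Choose $b\in R^+(\mathbf A^1)$ such that $a_j+b=a_j'+b$ for all $j\le N$. Define $C=\sum C_nt^n$ by $C_0=1$ and $C_n=b(C_0+\dots+C_{n-1})$. For $n\geq1$, the coefficient of $t^n$ in $AC$ is $\sum_{j=1}^n(a_j+b)C_{n-j}$. Hence $AC=A'C$ over the semiring, and therefore $\Phi(A)=\Phi(A')$.

On the other hand, for any series $A$ there is an effective $C$ such that $AC$ is the image of an effective series: the coefficients of $C$ can be chosen one after the other. Setting $\Phi(A)=\Phi(AC)\Phi(C)^{-1}$ thus gives a well-defined homomorphism, and these homomorphisms are compatible as $N$ varies.

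It suffices to check (iii) for effective series. The substitution $t\mapsto t^j$ multiplies all weights by $j$. The substitution $t\mapsto\mathbf Lt$ replaces $M_i$ by $M_i\times\mathbf A^i$, hence $P_n(\mathcal M)$ by a vector bundle of rank $n$ over it. The substitution $t\mapsto\langle c\rangle t$ adds $n(c)$ to the marking of $P_n(\mathcal M)$. This proves the proposition.

The next lemma reduces the study of $\Phi$ on a subring to one identity for each additive generator.

**Lemma 2.2.** *Let $\Lambda$ be a $T_0$-subalgebra of $R(\mathbf A^1)$, generated as a $T_0$-module by a set $\mathcal G$. Assume that for each $g\in\mathcal G$ there is a series $A_g=1+gt+\cdots$ with coefficients in $\Lambda$ such that $\Phi(A_g)$ has coefficients in $T[\pi]$. Then $\Phi(A)$ has coefficients in $T[\pi]$ for every $A\in1+t\Lambda[[t]]$.*

**Proof.** Suppose that $A\equiv1+xt^j \pmod{t^{j+1}}$. Write $x=\sum\pm y_ig_i$, with $g_i\in\mathcal G$ and with $y_i$ of the form $\mathbf L^a\langle c\rangle$. Dividing $A$ by $\prod A_{g_i}(y_it^j)^{\pm1}$ gives a series over $\Lambda$ that is congruent to 1 modulo $t^{j+1}$. By induction, $A$ is congruent modulo any given power of $t$ to a finite product of series $A_g(yt^j)^{\pm1}$. We conclude by Proposition 2.1.

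Let $u$ be the coordinate of $\mathbf A^1$. In $R_0(\mathbf A^1)$, set $e=[\mathbf G_m,0]$ and $\kappa=[\mathbf G_m,(u)]$, where $\mathbf G_m$ maps to $\mathbf A^1$ by inclusion. Let $\rho$ be the class of $\mathbf G_m\to\mathbf A^1$, $\lambda\mapsto\lambda^2$, with the trivial marking. We have
$$e^2=\kappa^2=e,\qquad e\kappa=\kappa,\qquad e\rho=\kappa\rho=\rho,\qquad\rho^2=2\rho.$$
Therefore the $T_0$-module $\Lambda_1$ generated by $1,e,\kappa,\rho$ is a ring.

**Proposition 2.3.** *If $A\in1+t\Lambda_1[[t]]$, then $\Phi(A)$ has coefficients in $T$.*

**Proof.** All parities are 0, so it suffices to check the hypothesis of Lemma 2.2.

For $g=1,e,\kappa$, take $A_g=1+\sum_{j\geq1}g^jt^j$. Regard a weighted subset of $\mathbf A^1$ as the divisor of a monic polynomial $f$. For $g=e,\kappa$ we have $f(0)\ne0$, and for $g=\kappa$ the marking is $((-1)^nf(0))$. Hence, for $n\ge1$, the coefficient of $t^n$ in $\Phi(A_g)$ is respectively $\mathbf L^n$, $\mathbf L^{n-1}(\mathbf L-1)$ and $\mathbf L^{n-1}\eta$.

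For $g=\rho$, take as labels of weight $j$ at $u=\lambda^2\neq 0$ the divisors $a[\lambda]+b[-\lambda]$ with $a,b\geq0$ and $a+b=j$. They form one copy of $\rho$ for each pair with $a>b$, and one copy of $e$ if $j$ is even. The corresponding series has the form $1+\rho t+\cdots$, with coefficients in $\Lambda_1$. Adding the labels gives a bijective morphism from $P_n$ to ${\rm Sym}^n\mathbf G_m=\mathbf A^{n-1}\times\mathbf G_m$, and the marking is trivial. This completes the proof.

For a monic polynomial $f$, set ${\rm Res}(f,g)=\prod g(s)$, where $s$ runs over the roots of $f$ with their multiplicities.

**Proposition 2.4.** *If $A\in1+tT[[t]]$, then $\Phi(A)$ has coefficients in $T$.*

**Proof.** We apply Lemma 2.2 with $\mathcal G=\{1,\eta\}$. The series $A_1$ was given above. For $\eta$, let $M_j$ be the constant family over $\mathbf A^1$ of the truncated series $a_0+a_1z+\dots+a_{j-1}z^{j-1}$ with $a_0\ne0$, marked with $j(a_0)$. Its class is $\mathbf L^{j-1}\eta$ for $j$ odd, and $\mathbf L^{j-1}(\mathbf L-1)$ for $j$ even.

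Let $D_n$ be the variety of coprime pairs of polynomials $(f,g)$, with $f$ monic of degree $n$ and $\deg g<n$. We mark it with $({\rm Res}(f,g))$. Regard the labels as the Taylor expansions of $g$ at the roots of $f$. The Chinese remainder theorem then gives a bijective morphism $P_n(\mathcal M)\to D_n$ that respects the markings.

It remains to see that $[D_n]\in T$. We use Euclid's algorithm and induction on $n$, the variety $D_0$ being a point. Write $g=ah$ with $h$ monic of degree $m<n$, and $f=qh+r$ with $\deg r<m$. Then
$${\rm Res}(f,g)=(-1)^{mn}a^n\,{\rm Res}(h,r).$$
Hence the stratum $\deg g=m$ has class $\langle(-1)^{mn}\rangle\,[\mathbf G_m,n(a)]\,\mathbf L^{n-m}\,[D_m]$, and this lies in $T$.

## § 3. Calogero–Moser spaces

Let $C_n$ be the moduli space of the data $(E,X,Y,v,w)$, where $E$ is a vector space of dimension $n$, where $X,Y\in{\rm End}(E)$, $v\in E$, $w\in E^*$, and where
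$$XY-YX+1=vw.\tag{3}$$
We use two known facts.

(a) These data have no non-trivial automorphisms, and $C_n$ is a smooth affine variety ([W 98], § 1). It is a fine moduli space, defined over $\mathbf Q$.

(b) The morphism $C_n\to\mathbf A^n\times\mathbf A^n$ given by the characteristic polynomials of $X$ and $Y$ is finite ([EG 02], Proposition 4.15 and Theorem 1.23).

If a subspace $E'$ contains $v$ and is stable under $X$ and $Y$, then $XY-YX=-1$ on $E/E'$. Taking traces, we get $E'=E$. Hence the vectors $\omega v$, where $\omega$ runs over the words in $X$ and $Y$, span $E$. Dually, the $w\omega$ span $E^*$. It follows that the functions $w\omega v$ separate the geometric points of $C_n$.

The group $\mathbf G_m$ acts on $C_n$ by $(X,Y)\mapsto(sX,s^{-1}Y)$. Its fixed points are described in [W 98], § 6. We include a proof of what we need about them, since their field of definition matters.

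**Lemma 3.1.** *The fixed points of $\mathbf G_m$ on $C_n$ are finite in number, and are rational over $\mathbf Q$.*

**Proof.** By (a), a fixed geometric point has a grading $E=\bigoplus E_i$ for which $X$ has degree 1, $Y$ has degree $-1$, and $v,w$ have degree 0. Since the $\omega v$ span $E$, the set of $i$ with $E_i\ne0$ is an interval containing 0. So there are finitely many possibilities for the dimensions $d_i=\dim E_i$. It suffices to show that each $w\omega v$ is a rational number determined by the $d_i$.

Let $h_i$ and $h'_i$ be the characteristic polynomials of $XY$ and of $YX$ on $E_i$. We have
$$z^{d_{i+1}}h'_i(z)=z^{d_i}h_{i+1}(z)\quad\text{for all } i,\qquad h'_i(z)=h_i(z-1)\quad\text{for } i\ne0,$$
the second relation coming from (3). Starting from $i\gg0$, these relations determine $h_0'$. Starting from $i\ll0$, they determine $h_0$. Both polynomials have rational coefficients. On $E_0$, relation (3) gives
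$$h_0'(z)/h_0(z-1)=1+w(z-1-XY)^{-1}v.$$
This proves the assertion for the words $(XY)^a$.

If $\omega$ has non-zero degree, then $w\omega v=0$. If $\omega$ has degree 0, it can be transformed into some $(XY)^a$ by exchanging adjacent letters. By (3), each exchange alters $w\omega v$ by a term $\pm\big(w\omega_1\omega_2v-(w\omega_1v)(w\omega_2v)\big)$ that involves only shorter words. The lemma follows by induction on the length of $\omega$.

The formula
$$\theta(E,X,Y,v,w)=(E^*,X^*,-Y^*,w,v)$$
defines an involution of $C_n$ that commutes with $\mathbf G_m$. Let $Z_n$ be its fixed locus. It is a smooth affine variety. Let $C_n^X$ and $Z_n^X$ be the subvarieties of $C_n$ and $Z_n$ where $X$ is nilpotent, and define $C_n^Y$ and $Z_n^Y$ in the same way. For $n=0$, all these varieties are points.

**Proposition 3.2.** *Each of the varieties $C_n^Y$, $Z_n^X$, $Z_n^Y$ is a finite disjoint union of affine spaces over $k$. The involution $\theta$ permutes those that make up $C_n^Y$. On each one that it preserves, it acts linearly in suitable coordinates.*

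**Proof.** By (b), a point has a limit as $s\to0$ if and only if its image in $\mathbf A^n\times\mathbf A^n$ has one, that is, if and only if $Y$ is nilpotent. Likewise, it has a limit as $s\to\infty$ if and only if $X$ is nilpotent.

Thus each of the three varieties is the attracting set of an action of $\mathbf G_m$ on a smooth affine variety. By Lemma 3.1, the fixed points are isolated and rational. The set of points attracted by a given fixed point is therefore an affine space, by [BB 73].

Its coordinate ring is graded in degrees $\geq0$, with $k$ in degree 0. Let $\mathfrak m$ be the ideal of elements of positive degree. A homogeneous basis of any graded complement of $\mathfrak m^2$ in $\mathfrak m$ is a system of coordinates. If $\theta$ preserves the affine space, this complement can be chosen to be $\theta$-stable.

We also need Wilson's gluing construction (cf. [W 98], §§ 6–7).

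**Lemma 3.3.** *Let $\mathcal M$ be the sequence of constant families $\mathbf A^1\times C_j^X$. There is a bijective morphism $P_n(\mathcal M)\to C_n$ with the following inverse on geometric points. The finite subset of $\mathbf A^1$ is the spectrum of $X$, and the label at $s$ is $(E_s,X_{ss}-s,Y_{ss},v_s,w_s)$, the blocks being taken for the decomposition $E=\bigoplus E_s$ into generalized eigenspaces of $X$.*

*The same holds with the roles of $X$ and $Y$ exchanged.*

**Proof.** In such a decomposition $X$ is block diagonal. The diagonal blocks of (3) say that the labels satisfy (3). The other blocks read
$$X_{ss}Y_{ss'}-Y_{ss'}X_{s's'}=v_sw_{s'}\qquad(s\ne s').$$
As an operator on $Y_{ss'}$, the left-hand side is the sum of $s-s'$ and a nilpotent operator. Hence it is invertible, and $Y_{ss'}$ is uniquely determined as a regular function of the points $s$ and of their labels. This defines a morphism on ordered configurations, invariant under permutations, and the induced morphism has the stated inverse. The proof for $Y$ is the same.

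## § 4. The self-dual locus

Let $E$ now be the tautological bundle on $Z_n$. By (a), there is a unique isomorphism $E\to E^*$ from the tautological data to their image under $\theta$. Its transpose is another such isomorphism, so it is symmetric. Thus $E$ carries a non-degenerate symmetric bilinear form $\beta$ for which $X$ is self-adjoint, $Y$ is skew-adjoint, and $w=\beta(v,\cdot)$. Set $\delta=\delta(E)$, and
$$z_n=[Z_n,\delta],\qquad z_n^X=[Z_n^X,\delta],\qquad z_n^Y=[Z_n^Y,\delta].$$

We have $H^1(\mathbf A^m)=k^\times/k^{\times2}$, so Proposition 3.2 shows that $z_n^X$ and $z_n^Y$ belong to $T_0$. The variety $Z_1^X$ is a single point, at which $X=Y=0$ and $\beta(v,v)=1$. Hence $z_1^X=1$.

**Proposition 4.1.** *We have*
$$\sum_{n\geq0}z_n\pi^nt^n=\Phi\Big(1+\sum_{j\ge1}z_j^X\pi^jt^j\Big).$$

**Proof.** Apply Lemma 3.3 to $X$. The involution $\theta$ preserves the spectrum of $X$, and acts by $\theta$ on each label. Hence $Z_n$ corresponds to the configurations whose labels lie in the $Z_j^X$.

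The generalized eigenspaces of $X$ are orthogonal to each other. By uniqueness, the restriction of $\beta$ to $E_s$ is the form attached to the label at $s$. Formula (1) now shows that $\delta$ is the marking of § 2, provided that the labels of weight $j$ are given the parity of $j$. This is the required identity.

Let $W_j$ be the quotient of $\mathbf G_m\times C_j^Y$ by the free involution $(\lambda,x)\mapsto(-\lambda,\theta x)$. It is a variety over $\mathbf A^1$, by means of $u=\lambda^2$.

**Proposition 4.2.** *We have*
$$\sum_{n\geq0}z_nt^n=\Big(\sum_{n\geq0}z_n^Yt^n\Big)\cdot\Phi\Big(1+\sum_{j\ge1}[W_j,\,j(-u)]\,t^{2j}\Big).$$

**Proof.** Apply Lemma 3.3 to $Y$. The involution $\theta$ replaces a label $x$ at $\lambda$ by the label $\theta x$ at $-\lambda$. A fixed configuration therefore consists of two parts:

- a point of some $Z_a^Y$, with $a\geq0$, placed at 0;
- finitely many distinct non-zero values $u=\lambda^2$, each with a label in the fiber of some $W_j$ at $u$, which contributes $2j$ to $n$.

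This gives the identity, apart from the markings.

Write $E=E_0\perp E'$, with $Y$ nilpotent on $E_0$ and invertible on $E'$. The class $\delta(E_0)$ is the marking of $Z_a^Y$. The form $\beta(Yx,y)$ on $E'$ is alternating and non-degenerate, so its determinant is the square of its Pfaffian. Hence $\delta(E')=(\det Y|_{E'})$. On $E_\lambda\oplus E_{-\lambda}$ the determinant of $Y$ is $(-u)^j$. Therefore $\delta(E')$ is the corestriction of the markings $j(-u)$, and no sign of a permutation occurs.

**Theorem 4.3.** *We have $z_n\in T$ for all $n$.*

**Proof.** Decompose $C_j^Y$ as in Proposition 3.2. Two affine spaces of dimension $m$ exchanged by $\theta$ contribute $\mathbf L^m\rho$ to $[W_j,0]$. An affine space of dimension $m$ preserved by $\theta$ gives a vector bundle over $\mathbf G_m$, and contributes $\mathbf L^me$. Hence
$$[W_j,j(-u)]=(\langle-1\rangle\kappa)^j\,[W_j,0]$$
belongs to $\Lambda_1$. The theorem follows from Propositions 4.2 and 2.3.

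**Example 4.4.** Suppose that $X$ has distinct eigenvalues $x_1,\dots,x_n$. The components of $v$ in the eigenspaces form an orthonormal basis. In this basis, $Y$ is the alternating matrix with entries $1/(x_i-x_j)$ that is used in [Me 90] and [STZ 26]. This open subset of $Z_n$ is the variety of separable monic polynomials $f$ of degree $n$, and $\delta=({\rm disc}\,f)$ on it.

For $n=2$, it is the whole of $Z_2$. Indeed, $\theta$ reverses the gradings of Lemma 3.1, and none of them is symmetric when $n=2$. Hence $Z_2^X$ and $Z_2^Y$ are empty. Both propositions give $z_2=\mathbf L\eta$.

## § 5. Configuration spaces

We can now allow labels of odd parity.

**Theorem 5.1.** *If $A\in1+tT[\pi][[t]]$, then $\Phi(A)$ has coefficients in $T[\pi]$.*

**Proof.** We apply Lemma 2.2 with $\mathcal G=\{1,\eta,\pi,\eta\pi\}$. The elements $1$ and $\eta$ are covered by Proposition 2.4.

For $\pi$, take $A_\pi=1+\sum z_j^X\pi^jt^j$. This series begins with $1+\pi t$, and its coefficients are in $T_0[\pi]$. By Proposition 4.1 and Theorem 4.3, the coefficients of $\Phi(A_\pi)$ are in $T[\pi]$.

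For $\eta\pi$, take $A_{\eta\pi}=1+\eta\pi t$. The corresponding variety $P_n$ consists of the pairs $(f,g)$, where $f$ is monic and separable of degree $n$, and $g$ is a unit modulo $f$. It is marked with $({\rm Res}(f,g))+({\rm disc}\,f)$. We have
$${\rm Res}(f,g)\,{\rm disc}\,f=(-1)^{n(n-1)/2}\,{\rm Res}(f,gf'),$$
and $(f,g)\mapsto(f,gf')$ is an automorphism of $P_n$. Hence the coefficient of $t^n$ in $\Phi(1+\eta\pi t)$ is $\langle\pm1\rangle\pi^n$ times that in $\Phi(1+\eta t)$. The latter is in $T$ by Proposition 2.4, and the theorem is proved.

For a variety $M$, let $F_n(M)\subset M^n$ be the variety of $n$-tuples of distinct points. Let $c_n(M)\in R_0$ be the class of $F_n(M)/\mathfrak S_n$, marked with the sign of its tautological cover of degree $n$. For $n\ge2$ we have
$$\tau(c_n(M))=[F_n(M)/\mathfrak A_n].$$

**Corollary 5.2.** *For all $n\ge2$ and $r\ge0$, we have $c_n(\mathbf A^r)\in\mathbf Z[\mathbf L]\eta$.*

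**Proof.** By base change, we may assume that $k=\mathbf Q$. Set $Q_r=\sum_nc_n(\mathbf A^r)\pi^nt^n$, so that $Q_0=1+\pi t$. Group the points of a configuration in $\mathbf A^1\times\mathbf A^{r-1}$ according to their first coordinate. By (2), this gives $Q_r=\Phi(Q_{r-1})$. Theorem 5.1 and induction on $r$ then show that $c_n(\mathbf A^r)\in T$.

An $\mathbf F_p$-point of $F_n(\mathbf A^r)/\mathfrak S_n$ is a set of closed points of $\mathbf A^r_{\mathbf F_p}$ of total degree $n$. A closed point $x$ contributes $(-1)^{\deg x-1}$ to the sign of Frobenius. Hence the number of points of $d(c_n(\mathbf A^r))$ is the coefficient of $t^n$ in
$$\prod_x\big(1-(-t)^{\deg x}\big)=1+p^rt.$$
It is zero for $n\ge2$, and we conclude by Lemma 1.1.

## § 6. Alternating groups

Let $\mathfrak A_n$ act on ${\rm GL}_n$ by permuting the columns.

**Theorem 6.1.** *We have $[{\rm GL}_n/\mathfrak A_n]=[{\rm GL}_n]$ in $K_0({\rm Var}_k)$. Consequently, $\{B\mathfrak A_n\}=1$.*

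**Proof.** We may assume that $k=\mathbf Q$ and $n\ge2$. Since $\tau(P(\mathbf L)\eta)=P(\mathbf L)(\mathbf L-1)$, Corollary 5.2 shows that $[F_n(\mathbf A^r)/\mathfrak A_n]\in\mathbf Z[\mathbf L]$ for all $r$.

Let $U_r\subset F_n(\mathbf A^r)$ be the open subset of the tuples that span the vector space $\mathbf A^r$. Stratify $F_n(\mathbf A^r)/\mathfrak A_n$ by the dimension $m$ of the span. The $m$-th stratum is a Zariski locally trivial fibration over the Grassmannian ${\rm Gr}(m,r)$, with fiber $U_m/\mathfrak A_n$. Therefore
$$[F_n(\mathbf A^r)/\mathfrak A_n]=\sum_{m=0}^r[{\rm Gr}(m,r)]\,[U_m/\mathfrak A_n].$$
The classes of the Grassmannians are in $\mathbf Z[\mathbf L]$, and $[{\rm Gr}(r,r)]=1$. By induction on $r$, we get $[U_r/\mathfrak A_n]\in\mathbf Z[\mathbf L]$. As $U_n={\rm GL}_n$, the class $[{\rm GL}_n/\mathfrak A_n]$ is a polynomial in $\mathbf L$.

This polynomial is determined by counting points. The number of $\mathbf F_p$-points of ${\rm GL}_n/\mathfrak A_n$ is the average, over $\sigma\in\mathfrak A_n$, of the number of solutions of ${\rm Frob}(g)=g\sigma$ in ${\rm GL}_n(\overline{\mathbf F}_p)$. By Lang's theorem, each of these numbers is $|{\rm GL}_n(\mathbf F_p)|$. Hence $[{\rm GL}_n/\mathfrak A_n]=[{\rm GL}_n]$. Dividing by $[{\rm GL}_n]$ gives $\{B\mathfrak A_n\}=1$.

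**Theorem 6.2.** *Let $M$ be a variety such that $[M]=\sum_ra_r\mathbf L^r$, with $a_r\in\mathbf Z$. For $n\ge2$, the class of $M^n/\mathfrak A_n$ in $K_0({\rm Var}_k)$ is the coefficient of $t^n$ in*
$$\prod_r(1-\mathbf L^rt)^{-a_r}+\prod_r(1+\mathbf L^rt)^{a_r}.$$
*In particular, $[(\mathbf A^r)^n/\mathfrak A_n]=\mathbf L^{rn}$.*

**Proof.** Both series $\sum_n[M^n/\mathfrak S_n]t^n$ and $\sum_nc_n(M)t^n$ are multiplicative with respect to decompositions of $M$ into a closed subset and its complement. They therefore define homomorphisms on the additive group of $K_0({\rm Var}_k)$.

By a result of Totaro ([G 01], Lemma 4.4), we have $[(\mathbf A^r)^n/\mathfrak S_n]=\mathbf L^{rn}$. So the first series is equal to $\prod_r(1-\mathbf L^rt)^{-a_r}$. By Corollary 5.2, the second series is congruent to $\prod_r(1+\mathbf L^rt)^{a_r}$ modulo $R_0\eta$. Hence $d(c_n(M))$ is the coefficient of $t^n$ in this product (see 1.4).

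Every point of $M^n$ outside $F_n(M)$ is fixed by a transposition. Thus $M^n/\mathfrak A_n\to M^n/\mathfrak S_n$ is bijective over the complement of $F_n(M)/\mathfrak S_n$. It follows that
$$[M^n/\mathfrak A_n]=[M^n/\mathfrak S_n]+d(c_n(M)),$$
which proves the theorem.

**Example 6.3.** For $M=\mathbf A^1$, the quotient $M^n/\mathfrak A_n$ is the hypersurface
$$y^2={\rm disc}(x^n+b_1x^{n-1}+\dots+b_n)$$
in $\mathbf A^{n+1}$. Its class in $K_0({\rm Var}_k)$ is therefore $\mathbf L^n$.

**Remark.** For a given $n$, the identity of Theorem 6.1 spreads out from $\mathbf Q$, and so holds in all but finitely many characteristics. We make no claim about the remaining ones, since the trace argument of § 3 fails when $0<{\rm char}(k)\le n$.
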